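\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vn}{\mathbf{n}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\sign}{sign}

\title{Sharp director liftings for liquid crystals}
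\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify a function space for the director in which Ericksen's theory is equivalent to the uniaxial Landau-de Gennes theory, with no assumption on the tensor $\vQ$. On any bounded open subset of $\R^d$, a tensor $\vQ=s(\vn\otimes\vn-\frac13I)$ lies in $W^{1,p}$ exactly when $s\in W^{1,p}$ and $\vn$ can be oriented so that $s\vn$ is a special function of bounded variation which has its gradient in $L^p$ and jumps only by changes of sign. The orientation can be chosen so that the area of the jump set, weighted by $|s|$, is at most $\kappa\int|s||\nabla\vn|$, where $\kappa=1/\pi$ if $d=2$ and $\kappa=1/(2\sqrt2)$ if $d\geqslant3$. The constant and the power of $|s|$ are optimal on every domain. We also settle a conjecture of Ignat and Lamy on the lifting of line fields of bounded variation. It is true in the plane and false in all higher dimensions, where we find the best constant that is independent of the domain.
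\end{abstract}

\section{Introduction}

A variational model of a liquid crystal consists of an energy and a class of admissible maps, and two models with the same energy can make different predictions if their classes differ. The Landau-de Gennes theory describes the material by a symmetric traceless matrix $\vQ$. Ericksen's theory uses a scalar $s$ and a unit director $\vn$. The substitution
\begin{equation}\label{eq:uni}
 \vQ=s\Big(\vn\otimes\vn-\frac13I\Big)
\end{equation}
turns one energy into the other. To compare the admissible classes we must orient the line field $\vn\otimes\vn$, and in general this forces $\vn$ to jump.

Ball and Zarnescu \cite{BZ} studied when no jumps are needed. Bedford \cite[Theorems 5.8 and 5.9]{Bed} then proved that in two and three dimensions the theories are equivalent if $\vn$ is locally a special function of bounded variation (SBV) outside a closed set $C_s$ containing the zeros of $s$. His result gives no estimate of the jump set. His class also includes the condition $s\,\vn\otimes\vn\in W^{1,2}$, which is the regularity of $\vQ$ itself, and he proposed a conjecture about $C_s$ that would remove it.

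We show in Proposition \ref{prop:tech} that this conjecture is false. The condition can nevertheless be removed, by working with $s\vn$ on the whole domain $\Omega\subset\R^d$. Theorem \ref{thm:uni} states that the uniaxial tensors in $W^{1,p}$ are exactly those given by pairs with $s\in W^{1,p}$, $s\vn\in SBV(\Omega)$ and $\nabla(s\vn)\in L^p$, where $s\vn$ jumps only by changes of sign. Moreover the director can be chosen so that
\begin{equation}\label{eq:intro}
 \int_{S_{s\vn}}|s|\,d\Ha^{d-1}\leqslant\kappa\int_\Omega|s||\nabla\vn|\,dx,\qquad
 \kappa=\begin{cases}1/\pi&\text{if }d=2,\\ 1/(2\sqrt2)&\text{if }d\geqslant3.\end{cases}
\end{equation}
On no domain can $\kappa$ be lowered, or the weight on the left be replaced by a smaller power of $|s|$. Theorem \ref{thm:bi} is the biaxial version.

The value of $\kappa$ is an issue even when $s$ is constant. Ignat and Lamy \cite[Theorem 1.7]{IL}, building on D\'avila and Ignat \cite{DI}, proved that every line field $\vP$ of bounded variation has an orientation $\vn$, with values in $\Sph^k$, such that
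\begin{equation}\label{eq:IL}
 \sqrt2\,|D\vn|(\Omega)\leqslant C^a\int_\Omega|\nabla\vP|\,dx+\Big(1+\frac2\pi\Big)|D^s\vP|(\Omega).
\end{equation}
For $k=1$ they obtained the optimal value $C^a=1+2/\pi$. For $k\geqslant2$ and $d\geqslant2$ their constant is larger, and they conjectured that $1+2/\pi$ is still correct \cite[Remark 1.9]{IL}. In Theorems \ref{thm:BV} and \ref{thm:opt} we prove this for $d=2$, disprove it on every open set for $d\geqslant3$, and find for all $d$ and $k$ the best constant that is independent of $\Omega$. In the physical case $d=3$, $k=2$, it is $1+1/\sqrt2$. Liftings for other targets, without sharp constants, are constructed in \cite{CO,CCGM}. A lower bound for planar jump sets in terms of minimal connections is proved in \cite{CDS}.

For $d\geqslant3$ our upper bound comes from the averaging over hemispheres used in \cite{IL}, which is also the rounding method of Goemans and Williamson \cite{GW}. The new point there is that it cannot be improved. Our example is inspired by the graphs on spheres of Feige and Schechtman \cite{FS}, and it needs a third dimension so that tubes can pass each other. In the plane we replace averaging by the duality theory of matchings \cite{EJ}. The link between planar cuts and matchings goes back to Hadlock \cite{Had}, and the picture of dual variables as moats to J\"unger and Pulleyblank \cite{JP}. A related duality modulo $2$ in metric spaces is due to Petrache and Z\"ust \cite{PZ}.

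Sections \ref{sec:prelim} and \ref{sec:lemmas} contain the preliminaries. We prove the lifting results in Section \ref{sec:lift}, their optimality in Section \ref{sec:opt}, and the equivalence theorems in Section \ref{sec:equiv}.

\section{Continuum Theories and Preliminaries}\label{sec:prelim}

With one elastic constant and cholesteric twist $t$, the Landau-de Gennes and Ericksen energies are
\begin{align*}
 I_L(\vQ)&=\int_\Omega|\nabla\vQ|^2+4t\,\vQ\cdot\nabla\times\vQ+3t^2|\vQ|^2+\psi_B(\vQ)\,dx,\\
 I_E(\vn,s)&=\int_\Omega2s^2\big(|\nabla\vn|^2+2t\,\vn\cdot\nabla\times\vn+t^2\big)+\frac23|\nabla s|^2+f_B(s)\,dx.
\end{align*}
Here $d\leqslant3$, $(\nabla\times\vQ)_{ij}=\sum_{a,b}\epsilon_{jab}\vQ_{ib,a}$, the function $\psi_B$ is the usual quartic bulk potential, and $f_B(s)$ is its value at \eqref{eq:uni}. Under \eqref{eq:uni} the two integrands agree, by a pointwise calculation that uses only the product rule and $\vn^T\nabla\vn=0$.

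Our results on function spaces hold in all dimensions. Throughout, $d\geqslant2$, $k\geqslant2$, and $\Omega\subset\R^d$ is open and non-empty. Matrices carry the Frobenius norm. A \emph{line field} is a map $\vP$ into $\PP:=\{\vn\otimes\vn\,|\,\vn\in\Sph^k\}$, and a \emph{lifting} of $\vP$ is a map $\vn$ into $\Sph^k$ with $\vn\otimes\vn=\vP$ almost everywhere. For a standard Gaussian vector $g$ in $\R^r$ we put
\begin{equation}\label{eq:kappa}
 \gamma_r:=\frac{\Ex|g|}{\sqrt{2\pi r}}=\frac{\Gamma(\frac{r+1}2)}{\sqrt{\pi r}\,\Gamma(\frac r2)},\qquad
 \kappa:=\begin{cases}\gamma_1&\text{if }d=2,\\ \gamma_{\min\{d,k\}}&\text{if }d\geqslant3.\end{cases}
\end{equation}
Since $\gamma_1=1/\pi$ and $\gamma_2=1/(2\sqrt2)$, this agrees with \eqref{eq:intro} when $k=2$.

We follow \cite{AFP} for functions of bounded variation, except that on unbounded sets we require only local integrability and finite total variation. We write $D\vu=\nabla\vu\,\Le^d+D^c\vu+D^j\vu$. The diffuse part $\tilde D\vu$ is the sum of the first two terms, and $D^s\vu$ is the sum of the last two. The jump set is $S_\vu$, with traces $\vu_\pm$. Statements about jump sets are meant up to $\Ha^{d-1}$-null sets, and we use precise representatives. The theory of one-dimensional sections \cite[Section 3.11]{AFP} will be applied to smooth families of curves, to which it transfers by local changes of variables.

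If $\vn\in BV(\Omega,\Sph^k)$ lifts $\vP$, the chain rule gives $\vn^T\tilde D\vn=0$ and $|\tilde D\vP|=\sqrt2|\tilde D\vn|$. In particular
\begin{equation}\label{eq:W11}
 |D\vn|=\frac1{\sqrt2}|\nabla\vP|\,\Le^d+2\Ha^{d-1}\res S_\vn\qquad\text{if }\vP\in W^{1,1}_{loc}.
\end{equation}
We need two further results from the literature.

\begin{theorem}[{\cite[Theorem 1.2]{IL}}]\label{thm:exist}
Every $\vP\in BV(\Omega,\PP)$ has a lifting in $BV(\Omega,\Sph^k)$.
\end{theorem}

Let $T$ be a finite set of even cardinality with a metric $\delta$. We write $M(T,\delta)$ for the least value of $\sum\delta(z,z')$ over all partitions of $T$ into pairs $\{z,z'\}$.

\begin{theorem}[{Edmonds and Johnson \cite{EJ}; see \cite[Chapter 29]{Sch}}]\label{thm:EJ}
There are numbers $y_A\geqslant0$, indexed by the subsets $A\subset T$ of odd cardinality, such that
\begin{equation}\label{eq:EJ}
 \sum_Ay_A=M(T,\delta)\qquad\text{and}\qquad\sum_{A:\,|A\cap\{z,z'\}|=1}y_A\leqslant\delta(z,z')\quad\text{for all }z\neq z'.
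\end{equation}
\end{theorem}

This is the $T$-join theorem for the complete graph on $T$, in which a shortest $T$-join can be taken to be a pairing by the triangle inequality.

\section{Preparatory Lemmas}\label{sec:lemmas}

The first two lemmas concern functions of bounded variation. Lemmas \ref{lem:gauss} and \ref{lem:moats} give the upper bounds in higher dimensions and in the plane respectively, and Lemma \ref{lem:odd} gives the lower bound.

\begin{lemma}\label{lem:Phi}
Let $\Omega$ be bounded and $\vu\in BV(\Omega,\R^{k+1})$. Put $\Phi(\vv):=\vv\otimes\vv/|\vv|$ and $\Phi(0):=0$. Then $\Phi(\vu)\in W^{1,1}(\Omega)$ if and only if $\vu\in SBV(\Omega)$ and $\vu_+=-\vu_-$ on $S_\vu$. In that case $|\nabla\vu|\leqslant|\nabla\Phi(\vu)|\leqslant\sqrt2|\nabla\vu|$ almost everywhere.
\end{lemma}

\begin{proof}
For $\vv\neq0$, splitting $\xi$ into parts parallel and perpendicular to $\vv$ gives $|\nabla\Phi(\vv)\xi|^2=|\xi_\parallel|^2+2|\xi_\perp|^2$. Thus $\Phi$ is Lipschitz and $\Phi(\vu)\in BV$. Both $\tilde D\vu$ and $\tilde D\Phi(\vu)$ vanish on $\{\vu=0\}$ by \cite[Proposition 3.92]{AFP}. Outside any neighbourhood of the origin $\Phi$ agrees with a Lipschitz $C^1$ map, so the chain rule and locality \cite[Theorem 3.96, Remark 3.93]{AFP} give $\tilde D\Phi(\vu)=\nabla\Phi(\vu)\tilde D\vu$ on $\{\vu\neq0\}$. Hence $|\tilde D\vu|\leqslant|\tilde D\Phi(\vu)|\leqslant\sqrt2|\tilde D\vu|$. Finally, $\Phi(\vu_+)=\Phi(\vu_-)$ if and only if $\vu_+=\pm\vu_-$.
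\end{proof}

\begin{lemma}\label{lem:compact}
Let the open sets $\Omega_j$ increase to $\Omega$, and let $\vu_j\in BV(\Omega_j,\R^{k+1})$ satisfy $|\vu_j|\leqslant f$ for some $f\in L^1_{loc}(\Omega)$. Suppose that $\vu_j\otimes\vu_j\to F$ almost everywhere and $\limsup_j|D\vu_j|(\Omega_j)\leqslant c<\infty$. Then there is $\vu\in BV(\Omega,\R^{k+1})$ with $\vu\otimes\vu=F$ and $|D\vu|(\Omega)\leqslant c$.
\end{lemma}

\begin{proof}
By compactness in $BV_{loc}$ a subsequence converges in $L^1_{loc}(\Omega)$ and almost everywhere. The total variation is lower semicontinuous on each $\Omega_j$.
\end{proof}

\begin{lemma}\label{lem:gauss}
The sequence $\gamma_r$ is strictly increasing. If $\va$ is a standard Gaussian vector and $F$ is a matrix of rank at most $r$, then $\Ex|\va^TF|\leqslant\sqrt{2\pi}\,\gamma_r|F|$.
\end{lemma}

\begin{proof}
We may assume that $|F|=1$. Then $\Ex|\va^TF|=\Ex(\sum_{i=1}^r\tau_ig_i^2)^{1/2}$, where the $\tau_i$ are the squared singular values of $F$ and the $g_i$ are independent standard Gaussians. This is a symmetric, strictly concave function on the simplex $\{\tau_i\geqslant0,\ \sum\tau_i=1\}$. It therefore attains its maximum $\sqrt{2\pi}\gamma_r$ only at the barycentre. At the barycentre of a facet it equals $\sqrt{2\pi}\gamma_{r-1}$.
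\end{proof}

\begin{lemma}\label{lem:moats}
Let $(X,\delta)$ be a metric space and $T\subset X$ a finite set of even cardinality. There is a family $\mathcal F$ of odd subsets of $T$, with numbers $y_A>0$ and $1$-Lipschitz functions $f_A:X\to\R$ for $A\in\mathcal F$, such that
\begin{enumerate}
\item[(i)] $\sum_{A\in\mathcal F}y_A=M(T,\delta)$;
\item[(ii)] $f_A\leqslant0$ on $A$, $f_A\geqslant y_A$ on $T\setminus A$, and the sublevel sets of $f_A$ are bounded;
\item[(iii)] the sets $G_A:=\{0<f_A<y_A\}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the standard uncrossing argument. Among the solutions of \eqref{eq:EJ} take one that minimises $\sum y_A|A||T\setminus A|$. Passing to complements, we may assume that no set in $\mathcal F:=\{A\,|\,y_A>0\}$ contains a certain fixed point of $T$. Suppose that $A,A'\in\mathcal F$ are neither nested nor disjoint. One of the pairs $\{A\cap A',A\cup A'\}$ and $\{A\setminus A',A'\setminus A\}$ consists of odd sets. Moving a small weight from $A$ and $A'$ to that pair preserves \eqref{eq:EJ} and strictly lowers the minimised sum. Hence any two members of $\mathcal F$ are nested or disjoint.

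For $z\in A\in\mathcal F$ define
\[
 r_A(z):=\sum_{A'\in\mathcal F:\ z\in A'\subsetneq A}y_{A'},\qquad f_A(x):=\min_{z\in A}\big(\delta(x,z)-r_A(z)\big).
\]
If $z\in A$ and $z'\in T\setminus A$, then \eqref{eq:EJ} gives $r_A(z)+y_A\leqslant\delta(z,z')$, and (ii) follows. If $A'\subsetneq A$, then $r_{A'}(z)+y_{A'}\leqslant r_A(z)$ for $z\in A'$, so $f_A<0$ on $G_{A'}$. If $A$ and $A'$ are disjoint, a point of $G_A\cap G_{A'}$ would give $z\in A$ and $z'\in A'$ with
\[
 \delta(z,z')<r_A(z)+y_A+r_{A'}(z')+y_{A'},
\]
contrary to \eqref{eq:EJ}.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\chi:\Sph^k\to\{\pm1\}$ be an odd Borel function, and let $\vv,\vv'\in\Sph^k$ make an angle $\vartheta\leqslant\pi/2$. If $R$ is uniformly distributed in $O(k+1)$, then $\chi(R\vv)\neq\chi(R\vv')$ with probability at least $q(\vartheta):=\vartheta/(\pi+\vartheta)$.
\end{lemma}

\begin{proof}
Assume that $\vartheta>0$ and let $L:=\lceil\pi/\vartheta\rceil$. There is a chain $\vv_0,\dots,\vv_L=-\vv_0$ in which consecutive vectors make the angle $\vartheta$. Indeed, after $L-2$ steps along a great circle the remaining distance is at most $2\vartheta$, and since $k\geqslant2$ it can be covered in exactly two steps. For every $R$, at least one of the $L$ events $\chi(R\vv_{i-1})\neq\chi(R\vv_i)$ occurs. Each has the probability in question, which is therefore at least $1/L\geqslant q(\vartheta)$.
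\end{proof}

\section{Lifting Results}\label{sec:lift}

We start from one lifting and improve it by changing signs. Let $\vm\in BV(\R^d,\Sph^k)$ be constant outside a compact set. Define $\theta:=\arccos|\vm_+\cdot\vm_-|$ on $S_\vm$ and $\theta:=0$ elsewhere, so that the jumps of $\vm\otimes\vm$ have size $\sqrt2\sin\theta$. Put
\[
 K:=\{x\in S_\vm\,|\,\vm_+\cdot\vm_-<0\},\qquad K_\sigma:=K\triangle S_\sigma\quad\text{for }\sigma\in BV(\R^d,\{\pm1\}),
\]
where $\triangle$ is the symmetric difference. The set $K$ is rectifiable and $\Ha^{d-1}(K)<\infty$. The traces of $\sigma\vm$ make the angle $\pi-\theta$ on $K_\sigma$ and the angle $\theta$ elsewhere. Hence $|\tilde D(\sigma\vm)|=|\tilde D\vm|$ and
\begin{equation}\label{eq:jump}
 |D^j(\sigma\vm)|=2\sin\tfrac\theta2\,\Ha^{d-1}\res S_\vm+2\big(\cos\tfrac\theta2-\sin\tfrac\theta2\big)\Ha^{d-1}\res K_\sigma .
\end{equation}
We will compare $K_\sigma$ with the finite measure
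\[
 \mu:=\kappa|\nabla\vm|\,\Le^d+\frac1\pi|D^c\vm|+\frac\theta\pi\,\Ha^{d-1}\res S_\vm .
\]

\begin{proposition}\label{prop:weight}
For every bounded Borel function $w:\R^d\to[0,\infty)$ and every $\epsilon>0$ there is $\sigma\in BV(\R^d,\{\pm1\})$ such that
\[
 \int_{K_\sigma}w\,d\Ha^{d-1}\leqslant\int_{\R^d}w\,d\mu+\epsilon .
\]
\end{proposition}

\subsection{Three or more dimensions}

\begin{proof}[Proof of Proposition \ref{prop:weight} for $d\geqslant3$]
Let $\va$ be a standard Gaussian vector in $\R^{k+1}$ and put $\sigma_\va:=\sign(\va\cdot\vm)$. Take a non-decreasing $h\in C^1(\R)$ with $h(\tau)=\sign\tau$ for $|\tau|\geqslant1$. Put $h_\eta(\tau):=h(\tau/\eta)$ and $\sigma_{\va,\eta}:=h_\eta(\va\cdot\vm)$. If $\vv$ is a unit vector and $F$ is a matrix of rank at most $r$ with $\vv^TF=0$, then $\va\cdot\vv$ and $\va^TF$ are independent. Since $\Ex\,h_\eta'(\va\cdot\vv)\leqslant2/\sqrt{2\pi}$, Lemma \ref{lem:gauss} gives
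\begin{equation}\label{eq:indep}
 \Ex\big[h_\eta'(\va\cdot\vv)\,|\va^TF|\big]\leqslant2\gamma_r|F|.
\end{equation}

We apply this to the three parts of $D\vm$. The rank of $\nabla\vm$ is at most $\min\{d,k\}$, and the density of $D^c\vm$ has rank one by Alberti's theorem \cite{Alb}. At a jump, let $\varphi\in[0,\pi]$ be the angle between $\vm_-$ and $\vm_+$, and integrate \eqref{eq:indep} with $r=1$ along a shortest arc joining them. The chain rule then yields, for every open set $V$,
\[
 \Ex|D\sigma_{\va,\eta}|(V)\leqslant2\mu(V\setminus S_\vm)+\frac2\pi\int_{V\cap S_\vm}\varphi\,d\Ha^{d-1}.
\]
Almost surely $\sigma_{\va,\eta}\to\sigma_\va$ in $L^1_{loc}$ as $\eta\to0$. By lower semicontinuity and Fatou's lemma, $\sigma_\va\in BV$ almost surely, and the same bound holds for $\Ex|D\sigma_\va|(V)=2\,\Ex\,\Ha^{d-1}(S_{\sigma_\va}\cap V)$. By outer regularity it holds for all Borel sets $V$. Thus
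\begin{equation}\label{eq:mean}
 \Ex\,\Ha^{d-1}(K_{\sigma_\va}\cap V)\leqslant\mu(V)
\end{equation}
whenever $V$ is disjoint from $S_\vm$.

A given point of $S_\vm$ belongs to $S_{\sigma_\va}$ when $\va\cdot\vm_+$ and $\va\cdot\vm_-$ have opposite signs, which has probability $\varphi/\pi$. Now $\varphi=\pi-\theta$ on $K$ and $\varphi=\theta$ on $S_\vm\setminus K$. In both cases the point belongs to $K_{\sigma_\va}$ with probability $\theta/\pi$. By Fubini's theorem \eqref{eq:mean} also holds for $V\subset S_\vm$. Hence $\Ex\int_{K_{\sigma_\va}}w\,d\Ha^{d-1}\leqslant\int w\,d\mu$, and we choose $\va$ accordingly.
\end{proof}

\subsection{Two dimensions}

In the plane, averaging gives only the constant $\gamma_2$. To reach $\gamma_1$ we join the ends of $K$ in pairs as cheaply as possible, and we bound the cost with Lemma \ref{lem:moats}.

\begin{proof}[Proof of Proposition \ref{prop:weight} for $d=2$]
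It is enough to obtain the estimate with an error $3\epsilon$. By the Vitali-Carath\'eodory theorem we can increase $w$, changing $\int w\,d\mu$ as little as we please, so that it is lower semicontinuous and $0<c\leqslant w\leqslant C$. Since $K$ is rectifiable and has finite length, there is a finite union $K'$ of disjoint compact $C^1$ arcs with
\[
 \int_{K\triangle K'}w\,d\Ha^1<\epsilon .
\]
If $K'$ is empty we take $\sigma=1$. Otherwise let $T$ be the set of endpoints of the arcs. For a weight $v$ with $c\leqslant v\leqslant C$, let $\delta_v(x,y)$ be the infimum of the integral of $v$, with respect to arc length, over Lipschitz paths from $x$ to $y$. Write $M(v):=M(T,\delta_v)$.

\medskip\noindent\emph{Step 1: construction of $\sigma$.} Join the points of $T$ in pairs by paths of total weighted length at most $M(w)+\epsilon$, and let $\Gamma$ be the union of their images. Each point of $T$ is an end of one arc and of one path, so the arcs and paths assemble into finitely many closed curves. Let $\sigma$ be $1$ or $-1$ according as the sum of their winding numbers is even or odd. This function is locally constant outside the compact set $K'\cup\Gamma$, which has finite length. Hence $\sigma\in BV$ and $S_\sigma\subset K'\cup\Gamma$. It also changes sign across $K'\setminus\Gamma$. Therefore $K_\sigma\subset(K\triangle K')\cup\Gamma$, and
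\begin{equation}\label{eq:step1}
 \int_{K_\sigma}w\,d\Ha^1\leqslant M(w)+2\epsilon .
\end{equation}

\medskip\noindent\emph{Step 2: Lipschitz weights.} Let $v$ be Lipschitz with $c\leqslant v\leqslant w$. We claim that
\begin{equation}\label{eq:step2}
 M(v)\leqslant\int w\,d\mu+\epsilon .
\end{equation}
Apply Lemma \ref{lem:moats} to $(\R^2,\delta_v)$ and fix $A\in\mathcal F$. We have $|\nabla f_A|\leqslant v$ almost everywhere. Given $\eta>0$, mollification produces a smooth $g$ with $|g-f_A|<\eta$ and $|\nabla g|\leqslant v+\eta$. For $\eta<\tau<y_A-\eta$, the level set $\Gamma_\tau:=\{g=\tau\}$ is a compact subset of $G_A\setminus T$, and $\{g<\tau\}\cap T=A$.

For almost every such $\tau$, Sard's theorem shows that $\Gamma_\tau$ is a finite union of disjoint smooth closed curves which meet $K'$ transversally. As $|A|$ is odd, $\Gamma_\tau\cap K'$ has an odd number of points. Also for almost every $\tau$, the restriction of $\vm$ to $\Gamma_\tau$ has bounded variation, with jump set $S_\vm\cap\Gamma_\tau$ and one-sided limits $\vm_\pm$. Let $L(\tau)$ be the diffuse variation of this restriction plus the sum of $\theta$ over its jumps. Let $Z(\tau)$ be the number of points of $\Gamma_\tau\cap(K\triangle K')$. Slicing and the area formula give
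\begin{equation}\label{eq:slice}
 \int_\eta^{y_A-\eta}\Big(\frac{L(\tau)}\pi+Z(\tau)\Big)d\tau\leqslant\int_{G_A}|\nabla g|\,d\mu+\int_{G_A\cap(K\triangle K')}|\nabla g|\,d\Ha^1 .
\end{equation}

Suppose that $Z(\tau)=0$. Then some component of $\Gamma_\tau$ contains an odd number of points of $K$. Travel once around it from a point of continuity, reversing the sign of $\vm$ at each point of $K$. This gives a path in $\Sph^k$ from a vector to its opposite, and each of its jumps has angle $\theta$. Filling the jumps with shortest arcs produces a continuous path of length at most $L(\tau)$ between antipodal points. Thus $L(\tau)\geqslant\pi$.

The integrand on the left of \eqref{eq:slice} is therefore at least $1$ almost everywhere. Letting $\eta\to0$ gives
\[
 y_A\leqslant\int_{G_A}v\,d\mu+\int_{G_A\cap(K\triangle K')}v\,d\Ha^1 .
\]
The sets $G_A$ are disjoint, so summing over $A$ proves \eqref{eq:step2}.

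\medskip\noindent\emph{Step 3: passage to $w$.} Take Lipschitz functions $v_j\geqslant c$ increasing to $w$. We check that $\delta_{v_j}\to\delta_w$ pointwise. Paths that minimise $\delta_{v_j}(x,y)$ to within $1/j$ have bounded length. Parametrised with constant speed, a subsequence converges uniformly to a Lipschitz path. For each $i$, the integral of $v_i$ along the limit is at most $\lim_j\delta_{v_j}(x,y)$, by lower semicontinuity of weighted length. By monotone convergence the same is true of $w$, as required. Hence $M(v_j)\to M(w)$, and \eqref{eq:step1} and \eqref{eq:step2} complete the proof.
\end{proof}

\subsection{Line fields of bounded variation}

\begin{theorem}\label{thm:BV}
Every $\vP\in BV(\Omega,\PP)$ has a lifting $\vn\in BV(\Omega,\Sph^k)$ such that
\[
 \sqrt2\,|D\vn|(\Omega)\leqslant(1+2\kappa)\int_\Omega|\nabla\vP|\,dx+\Big(1+\frac2\pi\Big)|D^s\vP|(\Omega).
\]
In particular, if $d=2$ then $\sqrt2\,|D\vn|(\Omega)\leqslant(1+2/\pi)|D\vP|(\Omega)$.
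\end{theorem}

\begin{proof}
Let $\Omega'\subset\subset\Omega$ be a smooth open set. Restrict a lifting from Theorem \ref{thm:exist} to $\Omega'$, and extend it by a constant to obtain $\vm\in BV(\R^d,\Sph^k)$. Apply Proposition \ref{prop:weight} with $w=2(\cos\frac\theta2-\sin\frac\theta2)$ in $\Omega'$ and $w=0$ outside. By \eqref{eq:jump},
\begin{align*}
 |D(\sigma\vm)|(\Omega')\leqslant{}&(1+2\kappa)\int_{\Omega'}|\nabla\vm|\,dx+\Big(1+\frac2\pi\Big)|D^c\vm|(\Omega')\\
 &+\frac2\pi\int_{S_\vm\cap\Omega'}\Big((\pi-\theta)\sin\frac\theta2+\theta\cos\frac\theta2\Big)d\Ha^{d-1}+\epsilon .
\end{align*}
The last integrand equals $\big(g(\frac\theta2)+g(\frac\pi2-\frac\theta2)\big)\sin\theta$, where $g(\tau)=\tau/\sin\tau$. As $g$ is convex on $[0,\frac\pi2]$, the bracket is at most $g(0)+g(\frac\pi2)=1+\frac\pi2$. Since the jumps of $\vP$ have size $\sqrt2\sin\theta$, this is the required estimate on $\Omega'$, up to an error $\sqrt2\epsilon$. We let $\Omega'$ increase to $\Omega$ and $\epsilon\to0$, and apply Lemma \ref{lem:compact}.
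\end{proof}

\section{Optimality of the Constants}\label{sec:opt}

For a Sobolev line field on a set $U$ we write $\En(U):=\frac1{\sqrt2}\int_U|\nabla\vP|\,dx$. In this section all liftings are understood to have bounded variation.

\begin{proposition}\label{prop:example}
Let $0<\kappa'<\kappa$. There are bounded open sets $U'\subset\subset U\subset\R^d$, with $U$ smooth, and a Lipschitz line field $\vP$ on $\overline U$ with $\En(U)>0$, such that every lifting $\vn$ of $\vP$ on $U'$ satisfies
\begin{equation}\label{eq:example}
 |D\vn|(U')\geqslant(1+2\kappa')\En(U)\qquad\text{and}\qquad\Ha^{d-1}(S_\vn\cap U')\geqslant\kappa'\En(U).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\kappa''\in(\kappa',\kappa)$. It suffices to find a bounded open set $V$ and a locally Lipschitz line field on $V$, with $0<\En(V)<\infty$, all of whose liftings satisfy
\begin{equation}\label{eq:goal}
 \Ha^{d-1}(S_\vn)\geqslant\kappa''\En(V).
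\end{equation}
Indeed, by \eqref{eq:W11} and Lemma \ref{lem:compact} there is then an open set $U'\subset\subset V$ on which every lifting has $|D\vn|(U')\geqslant(1+2\kappa')\En(V)$. Take a smooth $U$ with $U'\subset\subset U\subset\subset V$. The first inequality in \eqref{eq:example} holds, and the second follows from it by \eqref{eq:W11}. Also $\En(U)>0$, since a locally constant line field has a locally constant lifting.

For $d=2$ we use the half defect, as in \cite{IL}. On the annulus $V=\{1<|x|<2\}$ take the line field of $(\cos\frac\phi2,\sin\frac\phi2,0,\dots,0)$, where $\phi$ is the polar angle. Then $\En(V)=\pi$. Every lifting jumps on almost every circle about the origin, so $\Ha^1(S_\vn)\geqslant1$.

Now let $d\geqslant3$ and $r:=\min\{d,k\}$. We will place rotated copies of an almost linear field in small balls. Large regions of constant line field, joined to the balls, will force every lifting to make the same choice of sign in all of them.

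\medskip\noindent\emph{Step 1: one ball.} Let $B$ be the unit ball of $\R^d$ and write $x':=(x_1,\dots,x_r)$. Let $\nu$ be the invariant measure on oriented lines, normalised so that Crofton's formula \cite[3.2.26]{Fed} reads
\begin{equation}\label{eq:crofton}
 \int\#(\ell\cap S)\,d\nu(\ell)=\Ha^{d-1}(S)
\end{equation}
for rectifiable sets $S$. Below we integrate over the lines $\ell$ that meet $B$, and write $x_\ell,y_\ell\in\partial B$ for their points of entry and exit. For each direction $\omega$ the chord lengths integrate to $|B|$. Hence
\[
 \int|x_\ell'-y_\ell'|\,d\nu=|B|\,\frac{\int_{\Sph^{d-1}}|\omega'|}{\int_{\Sph^{d-1}}|\omega_1|}=\pi\sqrt r\,\gamma_r|B|,
\]
where we evaluated the quotient by replacing $\omega$ with a Gaussian vector. For $0<\beta<\frac12$ define
\[
 \vN(x):=\frac{(1,\beta x',0,\dots,0)}{\sqrt{1+\beta^2|x'|^2}}\in\Sph^k,\qquad x\in\overline B .
\]
Then $|\nabla\vN|\leqslant\beta\sqrt r$. The angle $\vartheta(x,y)$ between $\vN(x)$ and $\vN(y)$ is less than $1$ and equals $\beta|x'-y'|+O(\beta^3)$. With $q$ as in Lemma \ref{lem:odd}, we can therefore fix $\beta$ so small that
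\begin{equation}\label{eq:Lambda}
 \Lambda:=\int q\big(\vartheta(x_\ell,y_\ell)\big)\,d\nu=\beta\sqrt r\,\gamma_r|B|+O(\beta^2)>\kappa''\int_B|\nabla\vN|\,dx .
\end{equation}

\medskip\noindent\emph{Step 2: finitely many rotations.} Let $0<\eta<\frac14$. Choose finitely many open caps $\Delta_i\subset\partial B$, with centres $\xi_i$, diameters less than $\eta$ and disjoint closures, which cover $\partial B$ except for an area less than $\eta$. Let $\nu_{il}$ be the measure of the lines that enter through $\Delta_i$ and leave through $\Delta_l$. Then
\[
 \Lambda_\eta:=\sum_{i,l}\nu_{il}\,q\big(\vartheta(\xi_i,\xi_l)\big)\to\Lambda\qquad\text{as }\eta\to0 .
\]
Choose finitely many unit vectors $\ve_\alpha$ and an even Borel map $\vv\mapsto\alpha(\vv)$ on $\Sph^k$ such that $\hat\vv:=\sign(\vv\cdot\ve_{\alpha(\vv)})\,\ve_{\alpha(\vv)}$ satisfies $|\hat\vv-\vv|<\eta$. For each family of signs $b=(b_\alpha)$ the function
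\[
 \chi_b(\vv):=b_{\alpha(\vv)}\sign(\vv\cdot\ve_{\alpha(\vv)})
\]
is odd. There are only finitely many such families. By Lemma \ref{lem:odd} and the law of large numbers there are $R_1,\dots,R_J\in O(k+1)$ such that the vectors $\vv_{ji}:=R_j\vN(\xi_i)$ satisfy
\begin{equation}\label{eq:LLN}
 \sum_{j=1}^J\ \sum_{i,l:\ \chi_b(\vv_{ji})\neq\chi_b(\vv_{jl})}\nu_{il}\geqslant J(\Lambda_\eta-\eta)\qquad\text{for every }b .
\end{equation}

\medskip\noindent\emph{Step 3: the domain and the line field.} Take points $z_1,\dots,z_J$ at mutual distances greater than $4$. Give the cone
\[
 C_{ji}:=\{z_j+\tau\xi\,|\,\xi\in\Delta_i,\ 0<\tau<2\}
\]
the label $\alpha(\vv_{ji})$, and call the subset where $\tau>1$ its outer part. The outer parts have disjoint closures. Join those with the same label by arcs which start at the points $z_j+2\xi_i$ and otherwise lie outside the closed balls $\overline B(z_j,2)$. Because $d\geqslant3$, the arcs for different labels can be taken disjoint. Thickening the arcs slightly gives disjoint, bounded, connected open sets $W_\alpha$, one for each label that occurs. They avoid the balls $\overline B(z_j,1)$, and $W_\alpha$ contains every outer part with label $\alpha$.

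For $0<\rho<\frac12$ put
\[
 X_j:=B(z_j,\rho)\cup\bigcup_iC_{ji},\qquad V_\rho:=\bigcup_jX_j\cup\bigcup_\alpha W_\alpha .
\]
Define $\vm_j:X_j\to\Sph^k$ as follows. In the ball, $\vm_j(x):=R_j\vN((x-z_j)/\rho)$. At $z_j+\tau\xi\in C_{ji}$ with $\tau\geqslant(1+\eta)\rho$, let $\vm_j:=\hat\vv_{ji}$. For $\rho\leqslant\tau\leqslant(1+\eta)\rho$, interpolate linearly in $\tau$ between $R_j\vN(\xi)$ and $\hat\vv_{ji}$, and normalise. These two vectors differ by at most $2\eta$, so $|\nabla\vm_j|\leqslant C/\rho$ in this layer, with $C$ depending only on $d$.

Setting $\vP:=\vm_j\otimes\vm_j$ on $X_j$ and $\vP:=\ve_\alpha\otimes\ve_\alpha$ on $W_\alpha$ defines a locally Lipschitz line field on $V_\rho$. For another constant $C=C(d)$,
\begin{equation}\label{eq:energy}
 0<\En(V_\rho)\leqslant J\rho^{d-1}\Big(\int_B|\nabla\vN|\,dx+C\eta\Big).
\end{equation}

\medskip\noindent\emph{Step 4: the jump set.} We claim that, with the infimum taken over all liftings on $V_\rho$,
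\begin{equation}\label{eq:claim}
 \liminf_{\rho\to0}\ \rho^{1-d}\inf_\vn\Ha^{d-1}(S_\vn)\geqslant J(\Lambda_\eta-\eta).
\end{equation}
We need only consider a sequence $\rho\to0$ and liftings $\vn_\rho$ whose jump sets $S^\rho$ have area $O(\rho^{d-1})$. On the fixed connected set $W_\alpha$ we have $\vn_\rho=\pm\ve_\alpha$ and $|D\vn_\rho|(W_\alpha)\to0$. Along a subsequence, therefore, $\vn_\rho\to b_\alpha\ve_\alpha$ in $L^1(W_\alpha)$ for some family of signs $b$. The function $\sigma_j:=\vn_\rho\cdot\vm_j$ takes the values $\pm1$ and has jump set $S^\rho\cap X_j$. On the outer part of $C_{ji}$ it converges in $L^1$ to $\chi_b(\vv_{ji})$.

Let $Z_j$ be the set of $\xi$, lying in any of the caps $\Delta_i$, for which the trace of $\sigma_j$ at $z_j+\rho\xi$ from inside $B(z_j,\rho)$ differs from $\chi_b(\vv_{ji})$. For almost every $\xi\in Z_j$, either the segment $\{z_j+\tau\xi\,|\,\rho\leqslant\tau<2\}$ meets $S^\rho$, or $\sigma_j\neq\chi_b(\vv_{ji})$ along the whole segment. By the $L^1$ convergence, the points $\xi$ of the second kind have area $o(1)$. Radial projection from the exterior of a ball onto its boundary is $1$-Lipschitz, so
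\begin{equation}\label{eq:out}
 \rho^{1-d}\,\Ha^{d-1}\big(S^\rho\cap X_j\setminus B(z_j,\rho)\big)\geqslant\Ha^{d-1}(Z_j)-o(1).
\end{equation}
Next rescale $B(z_j,\rho)$ to $B$, and suppose that $\chi_b(\vv_{ji})\neq\chi_b(\vv_{jl})$. Almost every chord from $\Delta_i$ to $\Delta_l$ either has an endpoint in $Z_j$ or contains a jump of $\sigma_j$. By \eqref{eq:crofton},
\begin{equation}\label{eq:in}
 \rho^{1-d}\,\Ha^{d-1}\big(S^\rho\cap B(z_j,\rho)\big)+\Ha^{d-1}(Z_j)\geqslant\sum_{i,l:\ \chi_b(\vv_{ji})\neq\chi_b(\vv_{jl})}\nu_{il}.
\end{equation}
Adding \eqref{eq:out} and \eqref{eq:in}, summing over $j$ and using \eqref{eq:LLN} proves \eqref{eq:claim}.

By \eqref{eq:Lambda} we can fix $\eta$ so small that $\Lambda_\eta-\eta>\kappa''(\int_B|\nabla\vN|\,dx+C\eta)$. Then \eqref{eq:energy} and \eqref{eq:claim} give \eqref{eq:goal} with $V=V_\rho$ for small $\rho$.
\end{proof}

Let $C(\Omega)$ be the least constant such that every $\vP\in BV(\Omega,\PP)$ has a lifting with $\sqrt2|D\vn|(\Omega)\leqslant C(\Omega)|D\vP|(\Omega)$. The conjecture of Ignat and Lamy asserts that $C(\Omega)\leqslant1+2/\pi$.

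\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] The supremum of $C(\Omega)$ over all open sets $\Omega\subset\R^d$ is $1+2\kappa$. It is approached by Lipschitz line fields on smooth bounded sets. In particular $1+2\kappa$ is the best constant $C^a$ in \eqref{eq:IL}.
\item[(ii)] If $d=2$, then $C(\Omega)=1+2/\pi$ for every $\Omega$.
\item[(iii)] If $d\geqslant3$, then $C(\Omega)>1+2/\pi$ for every $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:BV} gives $C(\Omega)\leqslant1+2\kappa$, and Proposition \ref{prop:example} with $\Omega=U$ completes the proof of (i).

For (ii) and (iii), translate and rescale the example of Proposition \ref{prop:example} so that $U\subset\subset\Omega$, and extend $\vP$ by a constant $\vP_0$ outside $U$. We will replace the resulting jump on $\partial U$ by a layer of half defects. Below, $C$ depends only on $U$ and $\vP$.

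For small $\epsilon>0$, Vitali's theorem gives finitely many balls $B_i=B(x_i,r_i)$ with disjoint closures, $x_i\in\partial U$ and $r_i<\epsilon$, which cover $\partial U$ except for an area less than $\epsilon$. They lie in $\Omega\setminus U'$ and satisfy $\sum r_i^{d-1}\leqslant C$. In $B_i$ use cylindrical coordinates about a $(d-2)$-plane through $x_i$ tangent to $\partial U$. Choose the angle $\phi\in[0,2\pi)$ so that $0<\phi<\pi$ is the inner side of the tangent hyperplane.

Let $\vv:[0,\pi]\to\Sph^k$ be a half great circle with unit speed such that $\vv(0)$ lifts $\vP_0$ and $\vv(\phi_i)$ lifts $\vP(x_i)$ for some $\phi_i\in[0,\pi]$. Let $h$ be Lipschitz and non-decreasing, with $h(0)=0$, $h=\phi_i$ on $[\epsilon,\pi-\epsilon]$, and $h=\pi$ on $[\pi,2\pi]$. In $B_i$ replace $\vP$ by the line field of $\vv(h(\phi))$, which belongs to $W^{1,1}(B_i)$. If $H_i$ is the area of half an equatorial disc of $B_i$, then $\En(B_i)=\pi H_i$. Every lifting jumps on almost every circle about the axis, so $|D\vn|(B_i)\geqslant(\pi+2)H_i$ by \eqref{eq:W11}.

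The new field $\vP_\epsilon$ jumps only on the uncovered part of $\partial U$ and on the spheres $\partial B_i$. On $\partial B_i$ its traces differ by at most $C\epsilon$, except on an area at most $C\epsilon r_i^{d-1}$. With $H:=\sum H_i\leqslant C$, and with $\En(U)$ referring to the original field, every lifting $\vn$ of $\vP_\epsilon$ therefore satisfies
\[
 |D\vn|(\Omega)\geqslant(1+2\kappa')\En(U)+(\pi+2)H,\qquad\text{while}\qquad\frac1{\sqrt2}|D\vP_\epsilon|(\Omega)\leqslant\En(U)+\pi H+C\epsilon .
\]
If $d=2$, letting $\epsilon\to0$ and then $\kappa'\to1/\pi$ gives (ii). If $d\geqslant3$, Lemma \ref{lem:gauss} allows us to take $\kappa'>1/\pi$, and a small $\epsilon$ gives (iii).
\end{proof}

\section{Equivalence Results}\label{sec:equiv}

From now on $\Omega$ is bounded and $1\leqslant p<\infty$.

\subsection*{The isotropic set}

For $s\geqslant0$ the set used in \cite{Bed} is $C_s:=\bigcap_{\epsilon>0}\overline{\{s\leqslant\epsilon\}}$. It is conjectured in \cite[Section 5]{Bed} that $\Ha^{d-1}(C_s\setminus\{s=0\})=0$ for every Sobolev function $s$.

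\begin{proposition}\label{prop:tech}
If $p\leqslant d$, there is $s\in W^{1,p}(\Omega)$ with $0\leqslant s\leqslant1$ such that $C_s\supset\Omega$ and $\{s>0\}$ has positive Lebesgue measure.
\end{proposition}

\begin{proof}
Let $(x_j)_{j\geqslant1}$ be dense in $\Omega$. Points have zero $p$-capacity, so there are smooth $\phi_j\geqslant0$, equal to $1$ near $x_j$, with $\|\phi_j\|_{W^{1,p}}\leqslant2^{-j}\epsilon$. The function $s:=\max\{0,1-\sum_j\phi_j\}$ vanishes on a dense open set. It satisfies $\|1-s\|_{L^p}\leqslant\epsilon$, which suffices when $\epsilon^p<|\Omega|$.
\end{proof}

For this $s$, conditions on $\vn$ in $\Omega\setminus C_s$ are empty. They allow $\vn$ to jump between two perpendicular constant vectors across a hyperplane on which $s$ has non-zero trace, and then $\vQ\notin W^{1,p}$. This is why we impose our conditions on all of $\Omega$.

\subsection{Uniaxial Landau-de Gennes}

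For $s:\Omega\to\R$ and measurable $\vn:\Omega\to\Sph^k$, write $\vQ(s,\vn):=s\big(\vn\otimes\vn-\frac1{k+1}I\big)$. Let $\mathcal A$ be the set of tensors of this form which belong to $W^{1,p}(\Omega)$, and let
\[
 \mathcal B:=\left\{(s,\vn)\ \left|\ \begin{array}{l}s\in W^{1,p}(\Omega),\quad\vu:=s\vn\in SBV(\Omega,\R^{k+1}),\\ \nabla\vu\in L^p(\Omega),\quad\vu_+=-\vu_-\text{ on }S_\vu\end{array}\right.\right\}.
\]
For $(s,\vn)\in\mathcal B$, the director $\vn=\vu/s$ has an approximate gradient $\nabla\vn$ almost everywhere on $\{s\neq0\}$. On $\{s=0\}$, where $\nabla s$ and $\nabla\vu$ vanish almost everywhere, we set $\nabla\vn:=0$. Then
\begin{equation}\label{eq:Du}
 |D\vu|(\Omega)=\int_\Omega\big(|\nabla s|^2+s^2|\nabla\vn|^2\big)^{1/2}dx+2\int_{S_\vu}|s|\,d\Ha^{d-1}.
\end{equation}

\begin{theorem}\label{thm:uni}
Let $\Omega\subset\R^d$ be any non-empty bounded open set, and let $\kappa$ be given by \eqref{eq:kappa}.
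\begin{enumerate}
\item[(i)] The map $(s,\vn)\mapsto\vQ(s,\vn)$ sends $\mathcal B$ onto $\mathcal A$. If $p=k=2$ and $d\leqslant3$, then $I_L(\vQ(s,\vn))=I_E(\vn,s)$ on $\mathcal B$, so the problems of minimising $I_L$ over $\mathcal A$ and $I_E$ over $\mathcal B$ are equivalent.
\item[(ii)] Every $\vQ\in\mathcal A$ has a preimage in $\mathcal B$ such that
\begin{equation}\label{eq:main}
 \int_{S_{s\vn}}|s|\,d\Ha^{d-1}\leqslant\kappa\int_\Omega|s||\nabla\vn|\,dx .
\end{equation}
\item[(iii)] For each $\kappa'<\kappa$ there is a compactly supported Lipschitz $\vQ\in\mathcal A$, with $s\geqslant0$, for which no preimage satisfies \eqref{eq:main} with $\kappa'$ in place of $\kappa$.
\item[(iv)] There is a Lipschitz $\vQ\in\mathcal A$ such that $\int_{S_{s\vn}}|s|^\alpha\,d\Ha^{d-1}=\infty$ for every preimage and every $\alpha\in[0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\vP=\vn\otimes\vn$. We first note that
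\begin{equation}\label{eq:signs}
 s\vP\in W^{1,p}\iff|s|\vP\in W^{1,p}\qquad\text{whenever }s\in W^{1,p}.
\end{equation}
Indeed, if $s$ and $s'$ have opposite signs and $\vP,\vP'\in\PP$, then $|s\vP\pm s'\vP'|\leqslant|s-s'|$. It follows that each of the pairs $(s,s\vP)$ and $(s,|s|\vP)$ is a Lipschitz function of the other.

Let $(s,\vn)\in\mathcal B$. By Lemma \ref{lem:Phi}, $|s|\vP=\Phi(s\vn)\in W^{1,p}$, so $\vQ(s,\vn)\in\mathcal A$ by \eqref{eq:signs}. The product rule holds for approximate gradients on $\{s\neq0\}$, and $\nabla\vQ=0$ almost everywhere on $\{s=0\}$. The integrands of $I_L$ and $I_E$ therefore agree almost everywhere. The rest of (i) is contained in (ii).

To prove (ii), let $\vQ\in\mathcal A$. Since $k\geqslant2$, its second largest eigenvalue is $-s/(k+1)$. Ordered eigenvalues are Lipschitz functions of a symmetric matrix, so $s\in W^{1,p}$ and hence $s\vP\in W^{1,p}$. Let $G:=|\nabla\vP|/\sqrt2$ on $\{s\neq0\}$ and $G:=0$ elsewhere. Then $|\nabla(s\vP)|^2=|\nabla s|^2+2s^2G^2$, so $sG\in L^p$.

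By the coarea formula, $F_\tau:=\{|s|>\tau\}$ has finite perimeter in $\Omega$ for almost every $\tau>0$. For such $\tau$ let $\vP_\tau$ equal $\vP$ on $F_\tau$ and a constant element of $\PP$ elsewhere. On $F_\tau$ it agrees with $s^2\vP/\max\{s^2,\tau^2\}$. This is a bounded Lipschitz function of $(s,s\vP)$, and so belongs to $W^{1,1}\cap L^\infty$. Hence $\vP_\tau\in SBV(\Omega,\PP)$, and its jump set lies in the reduced boundary of $F_\tau$. There $|s|=\tau$ at $\Ha^{d-1}$-almost every point, because $F_\tau$ and its complement both have positive density. Put
\[
 s_\tau:=\sign(s)\min\big\{\max\{|s|-\tau,0\},\,1/\tau\big\}\in W^{1,1}\cap L^\infty .
\]

Take a smooth open set $\Omega'\subset\subset\Omega$. Let $\vm$ be a lifting of $\vP_\tau$ on $\Omega'$ from Theorem \ref{thm:exist}, extended by a constant. It has no Cantor part, and $s_\tau=0$ at $\Ha^{d-1}$-almost every point of $\Omega'$ where $\theta>0$. So the weight $w$ equal to $|s_\tau|$ in $\Omega'$ and to $0$ outside satisfies $\int w\,d\mu\leqslant\kappa\int_\Omega|s|G\,dx$. Let $\sigma$ be given by Proposition \ref{prop:weight} with $\epsilon=\tau$. By \eqref{eq:jump} and the product rule, $\vu_\tau:=s_\tau\sigma\vm$ satisfies
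\[
 |D\vu_\tau|(\Omega')\leqslant\int_\Omega\big(|\nabla s|^2+s^2G^2\big)^{1/2}dx+2\kappa\int_\Omega|s|G\,dx+2\tau .
\]
Also $|\vu_\tau|\leqslant|s|$ and $\vu_\tau\otimes\vu_\tau=s_\tau^2\vP$.

Let $\tau\to0$ and let $\Omega'$ increase to $\Omega$. Lemma \ref{lem:compact} gives $\vu\in BV(\Omega)$ with $\vu\otimes\vu=s^2\vP$, which obeys the same bound on $\Omega$ without the term $2\tau$. Define $\vn:=\vu/s$ where $s\neq0$, and let $\vn$ be constant elsewhere. Then $\vQ=\vQ(s,\vn)$, and $\Phi(\vu)=|s|\vP\in W^{1,p}$ by \eqref{eq:signs}. Thus $(s,\vn)\in\mathcal B$ by Lemma \ref{lem:Phi}. Since $|\nabla\vn|=G$, comparing the bound with \eqref{eq:Du} gives \eqref{eq:main}.

For (iii), apply Proposition \ref{prop:example} with a positive constant $\kappa''\in(\kappa',\kappa)$, and translate and rescale so that $U\subset\subset\Omega$. Take $s\in C_c^\infty(U)$ with $0\leqslant s\leqslant1$ and $s=1$ on $U'$, and put $\vQ:=s(\vP-\frac1{k+1}I)$. Every preimage has this same $s$, and its director is a lifting of bounded variation on $U'$. Hence
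\[
 \int_{S_{s\vn}}|s|\,d\Ha^{d-1}\geqslant\kappa''\En(U)\qquad\text{and}\qquad0<\int_\Omega|s||\nabla\vn|\,dx\leqslant\En(U).
\]

For (iv), let $\vQ_0$ be such an example in the unit cube. For all its preimages and all $\alpha\in[0,1)$ we have $\int_{S_{s\vn}}|s|^\alpha\,d\Ha^{d-1}\geqslant c$, where $c:=\kappa''\En(U)>0$. Choose disjoint cubes in $\Omega$ with sides $\ell_j\leqslant\frac12$, and divide the $j$th into equal subcubes of side $\rho_j\leqslant\ell_j^{\,j}$. In each subcube place a translate of $\rho_j\vQ_0(\cdot/\rho_j)$, and let $\vQ=0$ elsewhere. Then $\vQ$ is Lipschitz. The $j$th cube contributes at least $c\,\ell_j^d\rho_j^{\alpha-1}$ to the integral, and this tends to infinity with $j$.
\end{proof}

\begin{remark}
On any open set where $|s|$ is bounded away from zero, a pair in $\mathcal B$ has $\vn\in SBV$, $\nabla\vn\in L^p$ and $\Ha^{d-1}(S_\vn)<\infty$. Theorem \ref{thm:uni} therefore contains the local regularity of the director obtained in \cite{Bed}. Part (iv) with $\alpha=0$ shows that the jump set cannot be required to have finite area in the whole of $\Omega$.
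\end{remark}

\subsection{Biaxial Landau-de Gennes}

Let $k=2$. Let $\mathcal A_b$ be the set of all symmetric traceless tensors in $W^{1,p}(\Omega,\R^{3\times3})$, and put
\[
 \mathcal B_b:=\big\{(s_1,\vn,s_2,\vm)\ \big|\ (s_1,\vn),(s_2,\vm)\in\mathcal B,\ \ s_1\geqslant0\geqslant s_2,\ \ s_1s_2\,\vn\cdot\vm=0\big\}.
\]
The biaxial Ericksen energy $I_{BE}$ is obtained by substituting $\vQ(s_1,\vn)+\vQ(s_2,\vm)$ into $I_L$ and expanding with the product rule.

\begin{theorem}\label{thm:bi}
The map $(s_1,\vn,s_2,\vm)\mapsto\vQ(s_1,\vn)+\vQ(s_2,\vm)$ sends $\mathcal B_b$ onto $\mathcal A_b$. If $p=2$ and $d\leqslant3$, the problems of minimising $I_L$ over $\mathcal A_b$ and $I_{BE}$ over $\mathcal B_b$ are equivalent. Every $\vQ\in\mathcal A_b$ has a preimage in which both pairs satisfy \eqref{eq:main}, and the constant $\kappa$ is optimal on every $\Omega$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:uni} the image lies in $\mathcal A_b$, and the energies agree as before. Conversely, let $\vQ\in\mathcal A_b$ have eigenvalues $\lambda_1\geqslant\lambda_2\geqslant\lambda_3$, with orthonormal eigenvectors $\vn$ for $\lambda_1$ and $\vm$ for $\lambda_3$. Put $s_1:=\lambda_1-\lambda_2$ and $s_2:=\lambda_3-\lambda_2$. Then $\vQ=\vQ(s_1,\vn)+\vQ(s_2,\vm)$.

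The matrices $s_1\vn\otimes\vn$ and $-s_2\vm\otimes\vm$ are the positive and negative parts of $\vQ-\lambda_2I$. Taking the positive part is the nearest point projection onto the convex cone of positive semidefinite matrices, so it is Lipschitz. Both summands therefore belong to $\mathcal A$, and we apply Theorem \ref{thm:uni}(ii) to each.

Finally, the sign and orthogonality conditions in $\mathcal B_b$ force this decomposition. For the tensors of Theorem \ref{thm:uni}(iii) they give $s_1=s$ and $s_2=0$, which proves optimality.
\end{proof}

These theorems determine the best constant on every domain when $s$ may vary, and on every planar domain when $s$ is constant. One question is left open. For constant $s$ and $d\geqslant3$ we have found the best constant common to all domains, but for a given domain, such as a ball, we have shown only that $1+2/\pi<C(\Omega)\leqslant1+2\kappa$.

\end{document}
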